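\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{rema}[prop]{Remark}

\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\ord{\operatorname{ord}}

\title[Dense exceptional sets]{Dense exceptional sets on del Pezzo surfaces of degree $1$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao showed that the del Pezzo surface $w^2=z^3+49x^6+49y^6$ over $\bQ(\sqrt{-3})$ has a Zariski dense geometric exceptional set in Manin's Conjecture. We give a short proof of Gao's theorems that uses no computer calculation. The rational curves come from a double root of a binary cubic, and the Picard rank comes from one ramified prime. The same argument gives infinitely many examples unconditionally and, after a quadratic twist, examples over every number field.
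\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Manin's Conjecture describes how many rational points of bounded height a Fano variety should have. Let $X$ be a smooth Fano variety of Picard rank $\rho$ over a number field $k$. Let $\cL$ be the line bundle $-K_X$ with an adelic metric, and let $H_\cL$ be its height function. For $Q\subset X(k)$, put
\[
N(Q,\cL,T):=\#\{P\in Q\mid H_\cL(P)\leq T\}.
\]

\begin{defi}
A morphism of varieties $f:Y\to X$ is a \emph{thin map} if it is generically finite onto its image and is not a birational map to $X$. A subset of $X(k)$ is \emph{thin} if finitely many sets $f(Y(k))$, with $f$ thin, cover it.
\end{defi}

\begin{conj}[Manin's Conjecture]
If $X(k)$ is not thin, there is a thin set $Z$ such that
\[
N(X(k)\setminus Z,\cL,T)\sim c(\cL)\,T(\log T)^{\rho-1},
\]
where $c(\cL)$ is Peyre's constant \cite{Pey95}.
\end{conj}

The first formulations \cite{FMT89,BM90} required $Z$ to lie in a proper closed subset. Batyrev and Tschinkel disproved that version \cite{BT96}, and Peyre proposed removing a thin set instead \cite{Pey03}. Lehmann, Sengupta and Tanimoto defined a candidate for $Z$, the \emph{geometric exceptional set} \cite{LST22}. It is not dense on a general del Pezzo surface \cite[Section 9]{LT19}. For special surfaces of degree $1$, the matter led to the following question.

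\begin{ques}[{\cite[Question 9.7]{LT19}}]\label{ques}
On a del Pezzo surface $X$ of degree $1$ and Picard rank $1$, must all components of the curve that parametrizes the rational members of $\lvert-2K_X\rvert$ have genus at least $2$?
\end{ques}

Gao \cite{Gao22} found that the answer is no. Our purpose is to give a simpler proof of Gao's results, which we now state. Throughout, $\zeta$ is a primitive cube root of unity, and a rational curve is a geometrically integral curve of geometric genus $0$.

\begin{theo}[{\cite[Theorem 1.4]{Gao22}}]\label{thmA}
For a nonzero integer $m$ and a number field $k$, consider the surface and the elliptic curve
\[
S=S_m:\ w^2=z^3+m^2(x^6+y^6)\ \subset\bP(1,1,2,3),\qquad
E=E_m:\ u^3+v^3=mt^3\ \subset\bP^2 .
\]
\begin{enumerate}[\upshape(1)]
\item The surface $S$ is del Pezzo of degree $1$.
\item There is a subvariety $\cC\subset S\times E$ whose projection $\mu:\cC\to S$ is dominant, and whose projection $\pi:\cC\to E$ has as general fibers pairwise distinct rational curves in $\lvert-2K_S\rvert$.
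\item If $\zeta\in k$, then $\pi$ has a section $s$ such that $s(P)$ is a smooth point of $\pi^{-1}(P)$ for all but finitely many $P$.
\end{enumerate}
\end{theo}

\begin{theo}[{\cite[Theorem 1.6]{Gao22}}]\label{thmB}
If $\zeta\in k$, the group $E(k)$ has positive rank, and $S$ has Picard rank $1$, then $S$ has a Zariski dense geometric exceptional set.
\end{theo}

The next proposition shows that these hypotheses can be met. Parts (1) and (3) are \cite[Proposition 1.7]{Gao22}. Part (2) makes the existence of infinitely many examples elementary and unconditional.

\begin{prop}\label{propC}
The hypotheses of Theorem \ref{thmB} hold in each of the following cases:
\begin{enumerate}[\upshape(1)]
\item $k=\bQ(\zeta)$ and $m=7$;
\item $\zeta\in k$ and $m=(p+1)^3-1$, where $p\geq5$ is a prime unramified in $k$;
\item $k=\bQ(\zeta)$ and $m$ is a prime congruent to $4$, $7$ or $8$ modulo $9$, provided that the Tate--Shafarevich group of $E$ over $\bQ$ is finite.
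\end{enumerate}
\end{prop}

\begin{coro}[{\cite[Corollary 1.8]{Gao22}}]\label{corD}
Under the hypotheses of Theorem \ref{thmB}, let $U\subset S$ be a nonempty open set and let $A\geq0$. Then some adelic metric on $-K_S$ satisfies
\begin{equation}\label{toomany}
\liminf_{T\to\infty}\frac{N(U(k),\cL,T)}{T}>(1+A)\,c(\cL).
\end{equation}
\end{coro}

Thus the closed-set version of Manin's Conjecture fails for $S$. Dense exceptional sets are also known for surfaces in positive characteristic \cite{BLRT} and for singular del Pezzo surfaces \cite{Gao24}.

The surface, the family $\cC$ and the section are Gao's. The coordinates on $E$ used in \cite{Gao22} are $(x_0:y_0:z_0)=(u:v:-mt)$. The proofs here differ in three ways.
\begin{enumerate}[(1)]
\item Gao finds the Picard rank from V\'arilly-Alvarado's computer determination of the $240$ exceptional curves \cite{VA08}, followed by a Magma computation of the Galois action. Ranks of diagonal surfaces over $\bQ$ are also determined in \cite{DN,Klo25}, through explicit Mordell--Weil groups. We need no generators of the Picard group: inertia at a prime dividing $m$ acts as $z\mapsto\zeta z$, and the quotient by this automorphism is $\bP(1,1,3)$.
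\item Gao proves rationality by classifying plane sections of a branch curve of genus $4$, and then factors a sextic explicitly to find the section. We observe that a square factor of that sextic is forced by two vanishing derivatives, and that it already gives rationality. The section is checked directly in the equation of $S$.
\item We do not determine the whole geometric exceptional set. Density needs only one inclusion, which follows from the definition, so the minimal model program does not enter.
\end{enumerate}

Finally, a symmetric way of writing the section lets us dispense with $\zeta$. We know of no earlier smooth del Pezzo surface over $\bQ$ with a dense geometric exceptional set.

\begin{theo}\label{thmE}
Let $k$ be any number field, and let $m=(p+1)^3-1$ for a prime $p\geq5$ unramified in $k$. Alternatively, let $k=\bQ$ and $m=7$. Then
\[
S':\ w^2=z^3+2m^2(x_1^6-45x_1^4y_1^2+135x_1^2y_1^4-27y_1^6)
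\]
is a del Pezzo surface of degree $1$ and Picard rank $1$ over $k$, and the conclusions of Theorem \ref{thmB} and Corollary \ref{corD} hold for it.
\end{theo}

Section \ref{sec2} gives a criterion for density. Section \ref{sec3} proves Theorem \ref{thmA} and finds the Picard rank. Section \ref{sec4} deduces Theorem \ref{thmB}, Proposition \ref{propC} and Corollary \ref{corD}. Section \ref{sec5}, which is not needed for Gao's results, proves Theorem \ref{thmE}.

\section{Geometric exceptional sets}\label{sec2}

\subsection{The invariants and the definition}
Let $L$ be an ample divisor on a smooth, projective, geometrically integral variety $Y$ over $k$. One writes $a(Y,L)$ for the least real number $a$ such that $K_Y+aL$ is pseudo-effective, and $b(k,Y,L)$ for the codimension of the smallest supported face of the pseudo-effective cone that contains $K_Y+a(Y,L)L$. For a Fano variety $Y$ with $L=-K_Y$, this gives $(a,b)=(1,\rho(Y))$.

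Let $X$ be Fano. Its geometric exceptional set is the union of the sets $f(Y(k))$ over a certain class of thin maps $f:Y\to X$ \cite[Section 5]{LST22}. We use only one clause of the definition: the class contains every thin map with $\dim Y<\dim X$ for which $(Y,-f^*K_X)$ has the same invariants $(a,b)$ as $(X,-K_X)$.

\subsection{Del Pezzo surfaces of Picard rank $1$}
Call a curve $C$ on a del Pezzo surface $X$ over $k$ a \emph{$k$-conic} if $-K_X\cdot C=2$ and its normalization is $\bP^1_k$. A rational curve of anticanonical degree $2$ with a smooth $k$-point is a $k$-conic, since its normalization has genus $0$ and has a $k$-point.

\begin{lemm}\label{dense}
If a del Pezzo surface $X$ of Picard rank $1$ contains infinitely many $k$-conics, then its geometric exceptional set is Zariski dense.
\end{lemm}

\begin{proof}
Let $f:\bP^1_k\to X$ be the normalization of a $k$-conic. Then $-f^*K_X\sim-K_{\bP^1}$, so both $\bP^1$ and $X$ have $(a,b)=(1,1)$. Hence the geometric exceptional set contains $f(\bP^1(k))$. Its closure therefore contains infinitely many curves, and so equals $X$.
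\end{proof}

\section{The surfaces and their rational curves}\label{sec3}

\subsection{An elliptic family of conics}\label{family}
Define $\cC\subset S\times E$ by the equation
\begin{equation}\label{eqC}
t^2z+u^2x^2+v^2y^2=0,
\end{equation}
and let $C_P\subset S$ be its fiber over $P\in E$. We write $(u,v)$ for the point $(u:v:1)$ of $E$, and call this point \emph{good} if none of $u^6$, $v^6$, $u^3v^3$ equals $m^2$. As $v^3=m-u^3$, all but finitely many geometric points of $E$ are good.

\begin{proof}[Proof of Theorem \ref{thmA}\,(1) and (2)]
(1) Over any field in which $6m\neq0$, the partial derivatives of the equation of $S$ vanish together only at the origin. Also $S$ misses the two singular points $(0:0:1:0)$ and $(0:0:0:1)$ of $\bP(1,1,2,3)$. So $S$ is smooth. By adjunction $-K_S=\cO_S(1)$, which is ample with self-intersection $6/(2\cdot3)=1$.

(2) Every $C_P$ belongs to $\lvert\cO_S(2)\rvert=\lvert-2K_S\rvert$. Let $P=(u,v)$ be a good geometric point. Eliminating $z$ identifies $C_P$ with the curve
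\begin{equation}\label{eqg}
w^2=g(x^2,y^2)\ \subset\bP(1,1,3),\qquad g(\xi,\eta):=m^2(\xi^3+\eta^3)-(u^2\xi+v^2\eta)^3.
\end{equation}
At $(\xi,\eta)=(u,v)$ the linear form $u^2\xi+v^2\eta$ takes the value $m$, so both partial derivatives of $g$ vanish there. Thus
\[
g=(v\xi-u\eta)^2(\alpha\xi+\beta\eta)
\]
for some $\alpha,\beta$. The coefficients $m^2-u^6$ and $m^2-v^6$ of $\xi^3$ and $\eta^3$ are nonzero, so $\alpha\beta\neq0$. It follows that $g(x^2,y^2)$ is not a square, so $C_P$ is integral. The substitution $w=(vx^2-uy^2)r$ makes $C_P$ birational to the smooth conic $r^2=\alpha x^2+\beta y^2$.

The curve $C_P$ determines $u^2$ and $v^2$, hence $u^3-v^3=(u^6-v^6)/m$, hence $u^3$ and $v^3$, and hence $P$. The divisor $\cC$ contains no surface $S\times\{P\}$ and its general fiber is integral, so it is geometrically integral. Finally, for a fixed point of $S$, equation \eqref{eqC} defines a conic in $\bP^2$. This conic meets $E$, so $\mu$ is surjective.
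\end{proof}

\subsection{A point on each curve}

\begin{proof}[Proof of Theorem \ref{thmA}\,(3)]
For a good point $P=(u,v)$, put
\begin{equation}\label{eqs}
s(P)=(x:y:z:w):=(\zeta^2v:\zeta u:u^2v^2:m^2-u^3v^3).
\end{equation}
This point lies on $C_P$, because
\begin{align*}
z+u^2x^2+v^2y^2&=(1+\zeta+\zeta^2)u^2v^2=0,\\
z^3+m^2(x^6+y^6)&=u^6v^6+m^2(m^2-2u^3v^3)=w^2 .
\end{align*}
It has $(x,y)\neq(0,0)$ and $w\neq0$, so it is a smooth point of the curve \eqref{eqg}. Since $E$ is a smooth curve and $\cC$ is projective, $s$ extends to a section over all of $E$.
\end{proof}

\subsection{Inertia and Picard rank}
We use one general fact \cite[Section 20.3]{Ful98}. On a smooth projective family of surfaces over a discrete valuation ring, \emph{specialization} of divisors (take the closure, then restrict to the closed fiber) preserves intersection numbers.

Bounding Picard ranks by reduction is a standard technique; see \cite[Section 3]{CLOP26} for an example in degree $1$ that uses Frobenius. We use inertia instead, as in the easy direction of the N\'eron--Ogg--Shafarevich criterion. The fact that the surfaces $S_m$ are cubic twists of one another is used in \cite[Lemma 4.1]{Gao22} to transfer the computation made for $m=7$.

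\begin{prop}\label{picard}
Suppose that $k$ has a prime $\mathfrak p\nmid6$ with $3\nmid\ord_{\mathfrak p}(m)$. Then $S$ has Picard rank $1$ over $k(\zeta)$, and hence over $k$.
\end{prop}

\begin{proof}
The extension $k(\zeta)/k$ is unramified at $\mathfrak p$, so we may assume $\zeta\in k$. Let $F=k(\gamma)$, where $\gamma^3=m$. This is a cyclic cubic extension, totally ramified at $\mathfrak p$. Let $R\subset F$ be the valuation ring above $\mathfrak p$. The automorphism $\sigma:\gamma\mapsto\zeta\gamma$ preserves $R$ and acts trivially on its residue field.

By Section \ref{family}, the equation $w^2=z^3+x^6+y^6$ of $S_1$ defines a smooth projective family over $R$. The action of $\sigma$ on coefficients is the identity on its closed fiber. So a divisor $D$ on $S_{1,F}$ and its conjugate $D^\sigma$ have the same specialization, and they are numerically equivalent:
\begin{equation}\label{eqnum}
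D^\sigma\equiv D.
\end{equation}

Let $\theta$ be the automorphism $z\mapsto\zeta z$ of $S_1$. The isomorphism
\[
\varphi:S_F\to S_{1,F},\qquad(x:y:z:w)\mapsto(x:y:z/\gamma^2:w/m)
\]
satisfies $\varphi^\sigma=\theta\circ\varphi$. Let $\Delta$ be a divisor on $S$ defined over $k$, and put $D=\varphi(\Delta)$. Then $D^\sigma=\theta D$, so \eqref{eqnum} gives $D\equiv\theta D\equiv\theta^2D$. Hence
\[
3D\equiv D+\theta D+\theta^2D=q^*q_*D,
\]
where $q:S_1\to\bP(1,1,3)$, $(x:y:z:w)\mapsto(x:y:w)$, is the quotient by $\theta$. The class group of $\bP(1,1,3)$ is generated by $\cO(1)$, which pulls back to $-K_{S_1}$. Therefore $3\Delta$ is numerically a multiple of $K_S$.
\end{proof}

\section{Density and the counterexamples}\label{sec4}

\subsection{Density of the geometric exceptional set}

\begin{proof}[Proof of Theorem \ref{thmB}]
There are infinitely many good points $P\in E(k)$. By Section \ref{sec3}, the corresponding curves $C_P$ are distinct rational curves with $-K_S\cdot C_P=2$, and each has the smooth $k$-point $s(P)$. So they are $k$-conics, and Lemma \ref{dense} applies.
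\end{proof}

\subsection{Existence of examples}
The next lemma is classical. Its proof is the tangent construction for sums of two cubes, which goes back to Vi\`ete and Fermat.

\begin{lemm}\label{rank}
If $m=n^3-1$ for a nonzero even integer $n$, then $E(\bQ)$ is infinite.
\end{lemm}

\begin{proof}
Let $(u,v)\in E(\bQ)$ satisfy $0<\ord_2u<\infty$ and $\ord_2v=0$, as $(n,-1)$ does. The identity $\xi(\xi+2\eta)^3-\eta(2\xi+\eta)^3=(\xi+\eta)(\xi-\eta)^3$, at $(\xi,\eta)=(u^3,v^3)$, shows that
\[
(u',v')=\left(\frac{u(u^3+2v^3)}{u^3-v^3},\ -\frac{v(2u^3+v^3)}{u^3-v^3}\right)
\]
lies in $E(\bQ)$. We have $\ord_2u'=\ord_2u+1$ and $\ord_2v'=0$, so iteration gives infinitely many points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propC}]
Note that $(p+1)^3-1=p(p^2+3p+3)$. Thus in all three cases, some prime $\geq5$ that is unramified in $k$ divides $m$ exactly once, and $S$ has Picard rank $1$ by Proposition \ref{picard}. In cases (1) and (2), $E$ has positive rank by Lemma \ref{rank} with $n=2$ and $n=p+1$.

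In case (3) the rank is handled by the usual parity argument, as in \cite{Gao22}. The root number of $E$ over $\bQ$ is $-1$ \cite{BS66}. For an elliptic curve over $\bQ$ with root number $-1$, the $\ell^\infty$-Selmer group has odd corank for every prime $\ell$ \cite[Theorem 1.4]{DD10}. If the Tate--Shafarevich group is finite, this corank is the rank.
\end{proof}

\begin{rema}
Positivity of the rank in case (3) is Sylvester's conjecture. A proof, completing work of Elkies and Yin, is given in the recent preprint \cite{BuT26}. It removes the proviso from (3), but we do not rely on it.
\end{rema}

\begin{rema}
Case (2) gives infinitely many isomorphism classes over $k$. Indeed, over $k(\gamma)$ with $\gamma^3=m$, the surface $S_m$ contains the $(-1)$-curve $z=-\gamma^2x^2$, $w=my^3$, so its Picard rank there exceeds $1$. By Proposition \ref{picard}, all but finitely many members of the family have Picard rank $1$ over that same field.
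\end{rema}

\subsection{Failure of the closed-set version of Manin's Conjecture}
The principle that such curves contradict Peyre's constant for a suitable metric is due to Browning and Loughran \cite[Corollary 1.3]{BL17}. We include a proof of the case we need. It applies to any del Pezzo surface of Picard rank $1$ with infinitely many $k$-conics.

\begin{proof}[Proof of Corollary \ref{corD}]
Choose a $k$-conic $C$ that meets $U$, and any adelic metric $\cL_0$ on $-K_S$. On the normalization $\bP^1_k$ of $C$, the height $H_{\cL_0}$ is comparable to the square of the standard height. By Schanuel's theorem \cite{Sch79}, the number of points of $\bP^1(k)$ of standard height at most $B$ has order $B^2$. Hence
\[
\delta:=\liminf_{T\to\infty}N((C\cap U)(k),\cL_0,T)/T>0.
\]
Fix $\lambda>1$ with $\lambda\delta>(1+A)c(\cL_0)$. Fix an archimedean completion $k_\infty$ of $k$ and a smooth function $h\geq0$ on $S(k_\infty)$ with zero set $C(k_\infty)$. Put $f_n=1+(\lambda-1)e^{-nh}$, and rescale the metric at this place to get $\cL_n$ with $H_{\cL_n}=H_{\cL_0}/f_n$. Since $f_n=\lambda$ on $C(k_\infty)$, for every $n$ we have
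\[
\liminf_{T\to\infty}N(U(k),\cL_n,T)/T\geq\lambda\delta.
\]
Up to a factor independent of the metric, Peyre's constant is the Tamagawa volume of a fixed closed set of adelic points. Passing from $\cL_0$ to $\cL_n$ multiplies the Tamagawa measure by $f_n$. Now $1\leq f_n\leq\lambda$, and $f_n\to1$ off the null set $C(k_\infty)$. By dominated convergence $c(\cL_n)\to c(\cL_0)$, so $\cL_n$ satisfies \eqref{toomany} for large $n$.
\end{proof}

\section{Further examples}\label{sec5}

Formulas \eqref{eqC} and \eqref{eqs} are unchanged under the simultaneous exchanges $x\leftrightarrow y$, $u\leftrightarrow v$ and $\zeta\leftrightarrow\zeta^2$. This lets the construction descend to $\bQ$. A bar denotes conjugation in $\bQ(\zeta)$.

\begin{proof}[Proof of Theorem \ref{thmE}]
The substitution
\[
x=x_1+\sqrt{-3}\,y_1,\qquad y=x_1-\sqrt{-3}\,y_1
\]
identifies $S'$ with $S$ over $\bQ(\zeta)$. So $S'$ is del Pezzo of degree $1$. By Proposition \ref{picard} it has Picard rank $1$ over $k(\zeta)$, and hence over $k$.

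By Lemma \ref{rank} there are infinitely many $(u_0,v_0)\in E(\bQ)$ with $u_0v_0\neq0$. For each of them, put
\[
d=\frac{u_0^2}{v_0},\qquad e=\frac{v_0^2}{u_0},\qquad u=\frac{d+e}{2}+\frac{d-e}{6}\sqrt{-3}.
\]
Then $u^3+\bar u^3=de(d+e)=m$. Moreover $u$ determines $u_0^3=d^2e$ and $v_0^3=de^2$. So $E$ has infinitely many good points of the form $P=(u,\bar u)$.

For such $P$, the equation $z+u^2x^2+\bar u^2y^2=0$ has rational coefficients in $x_1,y_1,z$. Thus $C_P$ is a rational curve on $S'$ defined over $\bQ$. Its smooth point
\[
s(P)=\bigl(\overline{\zeta u}:\zeta u:(u\bar u)^2:m^2-(u\bar u)^3\bigr)
\]
has $x=\bar y$ and $z,w\in\bQ$, so it is a $\bQ$-point of $S'$. Hence $S'$ contains infinitely many $k$-conics. Lemma \ref{dense} and the proof of Corollary \ref{corD} now apply to $S'$.
\end{proof}

\end{document}
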